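\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\operatorname{co}}

\title{The Daugavet equation without denting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $J\colon X\to Y$ be the inclusion of a closed subspace into a Banach
space. Kadets, Shvidkoy, Sirotkin and Werner proved that the identity
$\|J+T\|=1+\|T\|$ passes from the operators of rank~$1$ to all weakly
compact operators. We give a short proof that needs only the Hahn--Banach
and Krein--Milman theorems. An ordinary extreme point takes the place of
the denting point in the original argument, and neither Rosenthal's
$\ell_1$-theorem nor a reduction to separable spaces is required.
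\end{abstract}

\section{Introduction}

Daugavet \cite{Daug} found in 1963 that $\|\mathrm{Id}+T\|=1+\|T\|$ for
each compact operator $T$ on $C[0,1]$, and Foia\c{s} and Singer \cite{FS}
showed that weak compactness suffices. A general explanation for such
extensions was given by Kadets, Shvidkoy, Sirotkin and Werner
\cite{KSSW}. Let $X\neq\{0\}$ be a closed subspace of a Banach space $Y$,
with inclusion map $J$. In their terminology, $(X,Y)$ has the
\emph{Daugavet property} if
\begin{equation}\label{DE}
\|J+T\|=1+\|T\|
\end{equation}
whenever $T\colon X\to Y$ has rank~$1$. Their theorem
\cite[Th.~2.3]{KSSW} asserts that (\ref{DE}) is then true for every
weakly compact $T$. The purpose of this note is to prove that theorem by
elementary means.

We know of three earlier approaches, each of which rests on a substantial
auxiliary result. The original one, followed also in \cite{BK}, uses the
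fact that a weakly compact convex set is the closed convex hull of its
denting points. This is taken from the Lindenstrauss--Troyanski theorem on
strongly exposed points (see \cite{Bou}); once it is granted, little
remains to be done. Shvidkoy \cite[Th.~4]{Shv} obtains (\ref{DE}) for the
larger class of operators that fix no copy of $\ell_1$. He first
describes the Daugavet property by weakly open sets, then builds a
sequence subject to inequalities for all pairs of disjoint finite sets of
indices, and finally applies Rosenthal's $\ell_1$-theorem. A third route,
for $X=Y$, combines the separable determination of the Daugavet property
\cite[Th.~4.5]{KSW} with the theory of slicely countably determined sets
\cite[Sections~2 and~5]{AKMMS}. For $C(K)$-spaces there is an elementary
argument based on representing measures \cite{Wer}.

The proof in Section~2 dispenses with all these auxiliary results. It
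consists of one recursion, in which a single vector and a single
functional are chosen at each step. The closest earlier work is
\cite{Shv}, where one finds the devices of adding vectors one at a time
to a sum of almost maximal norm and of finishing with Mazur's theorem.
The way we use extremality comes from Choquet's lemma on neighbourhoods of
extreme points \cite[p.~107]{Cho}, which Shvidkoy applies in the bidual
ball. Our contribution is to work with one extreme point of
$\overline{T(B_X)}$ itself and to impose only a triangular system of
inequalities, of the kind familiar from the weak compactness criteria of
Grothendieck \cite{Gro} and James \cite{Jam}.

It is remarked in \cite{KSSW} that the denting point argument also
applies to strong Radon--Nikod\'ym operators. For completeness we derive
this supplement in Section~3, on which Section~2 does not depend.

We write $B_X$ for the closed unit ball of $X$, $S_X$ for its unit sphere
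and $\co A$ for the convex hull of a set $A$. A functional
$y^*\in S_{Y^*}$ \emph{norms} $y$ if $y^*(y)=\|y\|$. By Mazur's theorem we
mean the consequence of the Hahn--Banach theorem that a convex set has the
same closure in the weak and norm topologies. Scalars are real unless
stated otherwise, and no space is assumed to be separable.

\section{Weakly compact operators}

The hypothesis on rank-$1$ operators enters only through the following
lemma. It is a form of the slice condition in \cite[Lemma~2.2]{KSSW}, and
we include its proof.

\begin{lemma}\label{L1}
Suppose that $(X,Y)$ has the Daugavet property and that $C\subset X$ is a
closed convex set not containing $B_X$. If $0\neq y\in Y$ and
$c<1+\|y\|$, then $\|x+y\|>c$ for some $x\in B_X\setminus C$.
\end{lemma}

\begin{proof}
Separating a point of $B_X$ from $C$ gives $x^*\in S_{X^*}$ with
$\sup_C x^*<1$. By (\ref{DE}) for the operator $x\mapsto x^*(x)y$, there
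are $u_n\in B_X$ such that
\[
\|u_n+x^*(u_n)y\|\to 1+\|y\|.
\]
This forces $|x^*(u_n)|\to1$, and after changing signs we have
$x^*(u_n)\to1$. Hence $u_n\notin C$ for large $n$, and
$\|u_n+y\|\to1+\|y\|$.
\end{proof}

We can now prove the theorem of Kadets, Shvidkoy, Sirotkin and Werner.

\begin{theo}\label{T1}
Suppose that $(X,Y)$ has the Daugavet property. Then
$\|J+T\|=1+\|T\|$ for every weakly compact operator $T\colon X\to Y$.
\end{theo}

The plan is to find vectors $x_k$ and functionals $y_n^*$ such that
$y_n^*$ is large at $x_k$ for $k\le n$ and large at $Tx_k$ for $k>n$.
Weak compactness then provides a convex combination $x$ of the $x_k$ for
which one functional is large at both $x$ and $Tx$.

\begin{proof}
We may assume that $\tau=\|T\|>0$; let $0<\eps<\tau$. The weakly compact
convex set $K=\overline{T(B_X)}$ is not contained in $(\tau-\eps)B_Y$, so
by the Krein--Milman theorem it has an extreme point $y$ with
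$\|y\|>\tau-\eps$. We shall choose $x_1,x_2,\ldots\in B_X$ and
$y_0^*,y_1^*,\ldots\in S_{Y^*}$ such that
\begin{align}
y_n^*(y+x_1+\cdots+x_n)&>\tau+n-\eps && (n\ge0),\label{a}\\
y_k^*(Tx_n)&>\tau-\eps && (0\le k<n).\label{b}
\end{align}
Since $y_n^*(y)\le\tau$ and $y_n^*(x_k)\le1$, inequality (\ref{a})
entails
\begin{equation}\label{c}
y_n^*(y)>\tau-\eps,\qquad y_n^*(x_k)>1-\eps\quad(1\le k\le n).
\end{equation}

Let $y_0^*$ norm $y$, and suppose that the choices have been made up to
the index $n$. The sets
\[
K_k=\{z\in K\colon y_k^*(z)\le\tau-\eps\},\qquad k=0,\ldots,n,
\]
are convex and weakly compact, and hence so is
$L=\co(K_0\cup\cdots\cup K_n)$. By (\ref{c}), $y$ belongs to no $K_k$;
being extreme, it does not belong to $L$ either. Therefore the closed
convex set $T^{-1}(L)$ does not contain $B_X$, for otherwise $K\subset L$.
Lemma~\ref{L1}, applied to this set and to the vector in (\ref{a}), gives
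$x_{n+1}\in B_X$ with
\[
Tx_{n+1}\notin L,\qquad \|y+x_1+\cdots+x_{n+1}\|>\tau+n+1-\eps .
\]
Let $y_{n+1}^*$ norm this sum. Then (\ref{a}) and (\ref{b}) hold for
$n+1$.

Now take a weak cluster point $z\in K$ of $(Tx_n)$. By (\ref{b}) we have
$y_k^*(z)\ge\tau-\eps$ for every $k$. By Mazur's theorem there are $N$ and
$x\in\co\{x_1,\ldots,x_N\}$ with $\|Tx-z\|<\eps$, and (\ref{c}) shows that
$y_N^*(x)>1-\eps$. Consequently
\[
\|J+T\|\ge y_N^*(x+Tx)\ge y_N^*(x)+y_N^*(z)-\eps>1+\tau-3\eps .
\]
Letting $\eps\to0$ gives $\|J+T\|\ge1+\|T\|$. The reverse estimate is the
triangle inequality.
\end{proof}

Note that the argument produces no slice of small diameter and makes no
claim that $Tx$ is close to $y$. The only role of the extreme point is to
keep the recursion going.

For complex scalars, multiply the $u_n$ in Lemma~\ref{L1} by numbers of
modulus~$1$ instead of signs, and take real parts of functionals in the
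inequalities. Moreover, apart from the rank-$1$ identity we have used
only that $\|J\|\le1$. Writing $Jx$ for $x$ wherever $x$ is regarded as an
element of $Y$, one thus obtains the weakly compact case of the
corresponding theorem for the Daugavet centers of \cite{BK}.

\section{Strong Radon--Nikod\'ym operators}

By a slice of a set we mean a nonempty intersection of that set with an
open half-space. A closed bounded convex set is a \emph{Radon--Nikod\'ym
set} if each of its nonempty convex subsets has slices of arbitrarily
small diameter; see \cite{Bgn} for equivalent definitions. One calls $T$
a \emph{strong Radon--Nikod\'ym operator} if $\overline{T(B_X)}$ is such a
set.

Here small slices are part of the hypothesis, and denting points can be
avoided by a known lemma of Shvidkoy \cite[Lemma~3]{Shv}. The proof below
is his, carried out in a finite-dimensional image of $B_X$.

\begin{lemma}\label{L2}
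Suppose that $(X,Y)$ has the Daugavet property. Let $U$ be a nonempty
relatively weakly open subset of $B_X$, let $y\in Y$ and $0<\eps<\|y\|$.
Then $\|x+y\|>1+\|y\|-2\eps$ for some $x\in U$.
\end{lemma}

\begin{proof}
Take $u\in U$, an operator $Q\colon X\to\mathbb R^d$ and $\delta>0$ such
that $U$ contains every $x\in B_X$ with $|Qx-Qu|<\delta$. Write $Qu$ as a
convex combination $\sum_{k=1}^m\lambda_kp_k$ of extreme points of the
compact convex set $P=\overline{Q(B_X)}\subset\mathbb R^d$. The set
\[
L_k=\co\{p\in P\colon |p-p_k|\ge\delta\}
\]
is compact and omits $p_k$, so $Q^{-1}(L_k)$ does not contain $B_X$.
Successive applications of Lemma~\ref{L1} give $x_1,\ldots,x_m\in B_X$
with
\[
|Qx_k-p_k|<\delta,\qquad \|y+x_1+\cdots+x_k\|>\|y\|+k-\eps .
\]
If $y^*$ norms $y+x_1+\cdots+x_m$, then $y^*(y)>\|y\|-\eps$ and
$y^*(x_k)>1-\eps$ for all $k$. Hence $x=\sum_k\lambda_kx_k$ lies in $U$
and satisfies $y^*(x+y)>1+\|y\|-2\eps$.
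\end{proof}

\begin{prop}
If $(X,Y)$ has the Daugavet property, then every strong Radon--Nikod\'ym
operator $T\colon X\to Y$ satisfies \textup{(\ref{DE})}.
\end{prop}

\begin{proof}
Assume that $T\ne0$ and let $0<2\eps<\|T\|$. Choose $y^*\in S_{Y^*}$ so
that the convex set
\[
D=\{z\in T(B_X)\colon y^*(z)>\|T\|-\eps\}
\]
is nonempty. Let $S$ be a slice of $D$ of diameter less than $\eps$, and
fix $y\in S$. The set $U=B_X\cap T^{-1}(S)$ is nonempty and is cut out of
$B_X$ by two open half-spaces. Lemma~\ref{L2} gives $x\in U$ with
$\|x+y\|>1+\|T\|-3\eps$. Since $\|Tx-y\|<\eps$, we obtain
$\|x+Tx\|>1+\|T\|-4\eps$, and $\eps$ was arbitrary.
\end{proof}

\end{document}
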